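\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\epm}{e^+e^-}
\newcommand{\sla}[1]{{#1}\!\!\!/}
\newcommand{\bs}{\boldsymbol}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The off resonance background to $\epm\to t\bar tH$ near threshold, with Coulomb resummation}\\[8mm]
{\bf Abstract}
\end{center}
The top quark Yukawa coupling can be measured in $\epm\to t\bar tH\to W^+W^-b\bar bb\bar b$. The off resonance background to this reaction is largest, relative to the signal, near threshold, and it has so far been computed numerically at fixed order. We derive its leading threshold behaviour analytically from the complete set of Standard Model tree diagrams and sum the Coulomb corrections to all orders. The result depends on three explicit coefficients. It shows that a narrow cut on the Higgs boson mass does not remove the background. At tree level a negative remainder of order $\Gamma_t/m_t$ is left, and the background passes through zero at a finite cut. With Coulomb exchange the remainder also survives narrow cuts on the top quark masses, and we give it in closed form.

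\section{Introduction}

The Higgs boson couples most strongly to the top quark, and a linear collider can measure this coupling in $\epm\to t\bar tH$ \cite{DKZ}. For $H\to b\bar b$ the reaction to be studied is
\begin{equation}
\epm\to W^+W^-b\bar bb\bar b, \label{reac}
\end{equation}
followed by the $W$ decays. Let $\sigma_{\rm all}$ be its cross section with all diagrams, and $\sigma_{\rm sig}$ the one with only the diagrams that contain $t$, $\bar t$ and $H$ resonances together. Their difference is the off resonance background.

Ko\l odziej and Szczypi\'nski \cite{KS} computed this difference for eight fermion final states by Monte Carlo integration. They found it most important at $\sqrt s=500$~GeV, just above threshold. They also found that it falls steadily as the window on the Higgs boson mass is narrowed, down to 1~GeV. All detection channels were covered in \cite{KS2}, and earlier studies are \cite{early}. The NLO QCD corrections to $\epm\to W^+W^-b\bar bH$ are known numerically \cite{NLO}.

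Near threshold a fixed order is not enough, since Coulomb exchange between the top quarks roughly doubles the signal. Farrell and Hoang \cite{FH} resummed these terms for the signal alone, including the top width through a complex energy. Threshold factors for $t\bar tH$ and $t\bar tZ$ were used in the simulation \cite{Yon}. For $\epm\to t\bar t$ the nonresonant contributions have been combined with resummation \cite{HR,HRR,BJR}. We know of no such result for $t\bar tH$.

Here we obtain the whole background to (\ref{reac}) at leading power near threshold and to all orders in the Coulomb interaction. The main result is Eq.~(\ref{main}), with the coefficients (\ref{kappa}) and (\ref{kc}). It answers a question that \cite{KS} leaves open, namely what remains when the mass cuts are made narrow. The expansion follows the approach of \cite{HR,HRR,BJR}, and the Coulomb factor is taken from \cite{FK,FKMS}. The threshold coefficients and the conclusions drawn from them are new, as far as we know.

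\section{Details of calculation}

We work in the unitary gauge with $V_{tb}=1$. We neglect $m_e$, $m_b$, $\Gamma_W$ and $\Gamma_H$, keeping the branching ratio $B_H$ of $H\to b\bar b$ fixed. Inclusive $W$ decays then multiply all cross sections by one common factor, so the hadronic, semileptonic and leptonic channels are treated together. We use units $m_t=1$ and write
\begin{gather*}
x=m_W^2,\quad z=m_Z^2,\quad h=m_H,\quad S=2+h,\quad E=\sqrt s-S,\\
\beta=1-x,\quad u=1+h+x,\quad y=1+h-x,\quad v=(\sqrt2G_F)^{-1/2}.
\end{gather*}

\paragraph{Cuts and power counting.}
An event is accepted if all angles between $b$ jets exceed a fixed $\theta_0>0$ and the jets can be labelled so that
\begin{equation}
|M_{W^+b_1}-m_t|<\Delta_t,\qquad |M_{W^-b_2}-m_t|<\Delta_t,\qquad |M_{b_3b_4}-m_H|<\Delta_H .\label{cuts}
\end{equation}
The threshold limit is $E,\Delta_t,\Delta_H,\Gamma_t={\cal O}(\delta)$ with $\delta\to0$. The three clusters in (\ref{cuts}) then have momenta ${\cal O}(\sqrt\delta)$. Up to such terms, $b_1$ and $b_2$ have energy $\beta/2$, while $b_3$ and $b_4$ have energy $h/2$.

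We assume $h<\beta$, that is $m_H<m_t-m_W^2/m_t\simeq135$~GeV. The $W^+$ moves opposite to $b_1$, so for $j\ne1$
\[
M^2_{W^+b_j}=x+2E_j\Big[1-\frac\beta2(1-\cos\theta_{1j})\Big]+{\cal O}(\sqrt\delta).
\]
This stays below 1 by a fixed amount, because $2E_j\le\beta$ and $\theta_{1j}>\theta_0$. The same holds for the $W^-$. A $W$ together with three $b$ jets is heavier than the top quark. Hence for small $\delta$ no top propagator resonates with a wrongly paired jet, and the labelling is unique up to $b_3\leftrightarrow b_4$.

We can now count the terms of the squared amplitude relative to the signal.
\begin{itemize}
\item A top cluster gives a factor ${\cal O}(1)$ if it resonates in both the amplitude and its conjugate. It gives ${\cal O}(\Gamma_t)$ if it resonates in only one of them, and ${\cal O}(\Gamma_t\Delta_t)$ if in neither.
\item The pair $b_3b_4$ gives ${\cal O}(1)$ if it comes from the Higgs pole and ${\cal O}(\Delta_H)$ otherwise. The interference of these two cases vanishes with the $b$ Yukawa coupling.
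\item The only other propagators that can resonate are those of a $Z$ or $H$ decaying into a pair that contains $b_1$ or $b_2$. The squared mass of such a pair is linear in the cosine of its opening angle, so the angular integral gives at most a branching ratio. This term loses both a top pole and the Higgs pole in $b_3b_4$, and is ${\cal O}(\delta^2)$ or smaller.
\end{itemize}
Exactly two background terms therefore occur at ${\cal O}(\delta)$:
\begin{itemize}
\item[(i)] the interference of the signal with diagrams in which $H$ and one top quark resonate;
\item[(ii)] the continuum $\epm\to t\bar tb\bar b$ with both top quarks resonant.
\end{itemize}
In both, the clusters may be put at rest in all nonresonant factors. The corrections of relative order $\sqrt\delta$ are odd in the cluster momenta and integrate to zero. We quote the coefficients for $\theta_0\to0$. A finite $\theta_0$ changes them by ${\cal O}(\theta_0^2)$.

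\paragraph{Couplings.}
Let $g_f=T_{3f}-Q_fs_W^2$ and $g_Z=g/c_W$. Photon and $Z$ exchange between two chiral fermions has strength
\[
C_{ff'}(q^2)=\frac{e^2Q_fQ_{f'}}{q^2}+\frac{g_Z^2g_fg_{f'}}{q^2-z}.
\]
Fix the electron chirality, with $\epsilon_e=+1$ for left and $-1$ for right, and define
\[
\zeta=\frac{g_Z^2g_e}{S^2-z},\quad \zeta'=\frac{2z\zeta}{4-z},\quad a_3=-\frac{e^2}{S^2}+c_W^2\zeta,\quad a_Y=-\frac{e^2}{S^2}-s_W^2\zeta .
\]
The strengths $C_{ef}(S^2)$ for $t_L$, $t_R$ and $b_L$ are
\[
c_L=\frac{a_3}2+\frac{a_Y}6,\qquad c_R=\frac{2a_Y}3,\qquad c_b=c_L-a_3 .
\]
We also set
\[
c_{V,A}=\frac{c_L\pm c_R}2,\qquad f_\pm=\frac{c_V}h\pm\frac{c_A}S,\qquad G=x(a_3-a_Y)-S^2a_3 .
\]
The last quantity equals $g^2/2$ for a left handed electron and $0$ for a right handed one.

\paragraph{The basic amplitude.}
Both (i) and (ii) are built from $\epm\to b\bar tW^+$ with the $\bar t$ at rest. Put $n_0=(1,\bs0)$, $q=Sn_0$ and $p_b=\omega(1,\bs n)$. The $W^+$ has momentum $K=(K^0,-\omega\bs n)$ and polarization $\varepsilon$, and $L=q-K$. Let $J$ be the electron current, $p_+$ the positron momentum and $M=K^0+\omega$. Up to a factor $-g/\sqrt2$ the graphs are
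\begin{align}
{\cal M}_R&=\bar u_b\sla\varepsilon P_L\frac{M\sla n_0+1}{M^2-1}\sla J(c_LP_L+c_RP_R)v_t,\qquad
{\cal M}_B=c_b\bar u_b\sla J\frac{\sla p_b-\sla q}{(p_b-q)^2}\sla\varepsilon P_Lv_t,\nonumber\\
{\cal M}_V+{\cal M}_N&=\alpha\cdot Y,\qquad Y=-a_3V+GN,\label{graphs}
\end{align}
where
\begin{gather*}
\alpha=D(L)Q,\qquad Q^\mu=\bar u_b\gamma^\mu P_Lv_t,\qquad D^{\mu\nu}(L)=\frac{g^{\mu\nu}-L^\mu L^\nu/x}{L^2-x},\\
V^\mu=(J\cdot\varepsilon)(q+K)^\mu+J\cdot(L-K)\,\varepsilon^\mu-(L+q)\cdot\varepsilon\,J^\mu,\\
N^\mu=\bar v_e\sla\varepsilon\sla P\gamma^\mu P_Lu_e/P^2,\qquad P=K-p_+ .
\end{gather*}
Contraction gives two Ward identities, which handle the longitudinal parts of the $W$ propagators:
\begin{equation}
\begin{split}
L\cdot Y&=(J\cdot\varepsilon)[xa_Y+a_3(K^2-x)]+a_3(J\cdot L)(K\cdot\varepsilon),\\
Y|_{\varepsilon=K}&=-a_3(J\cdot K)L-[xa_Y+a_3(L^2-x)]J .
\end{split}\label{ward}
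\end{equation}

We use chiral spinors $u_t=(\chi,\chi)$, $v_t=(\phi,-\phi)$ and $u_b=\sqrt{2\omega}\,(|\dn\rangle,0)$, with spins along $\bs n$. Lower indices $\pm$ denote circular components, $\bs a=a_n\bs n+a_+\bs e_++a_-\bs e_-$ with $\bs e_\pm=(\bs e_1\pm i\bs e_2)/\sqrt2$. Upper indices denote $a^\pm=a^0\pm a_n$, and $\bar a=a^0+\bs\sigma\cdot\bs a$.

Let $\xi=\cos\theta$ be the cosine between $\epsilon_e\bs n$ and the electron direction. With $\bs J$ normalized to one, $J_n=-\sin\theta/\sqrt2$ and $J_\pm=(\xi\mp1)/2$. A left handed electron line with two vertices is
\begin{equation}
\bar v_e\sla a\sla P\sla bP_Lu_e=-\tfrac12{\rm Tr}\big[\bar a\,(P^0-\bs\sigma\cdot\bs P)\,\bar b\;\bs\sigma\cdot\bs J\big].\label{trace}
\end{equation}

Top decay produces only a longitudinal $W^+$ or one with $\varepsilon=\bs e_-$. We therefore need four amplitudes, which we write, without the factor $\sqrt{2\omega}$, as
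\[
-J_nr_1,\qquad \sqrt2J_-r_2,\qquad \sqrt2J_nr_3,\qquad 2J_+r_4 .
\]
The first two have $\varepsilon=(\varepsilon^0,\varepsilon_n\bs n)$ and $\phi=\dn,\up$. The last two have $\varepsilon=\bs e_-$ and $\phi=\up,\dn$. For $\phi=\dn$ one has $Q=(1,\bs n)$ and $\alpha=(\alpha^0,\alpha_n\bs n)$. For $\phi=\up$ one has $Q=(0,-\sqrt2\bs e_+)$ and $\alpha=\alpha_TQ$.

Put $f(M)=c_V/(M-1)+c_A/(M+1)$ and $d_\pm=K^0-S/2\pm(\omega-S\xi/2)$, and note that $P^2=K^2-S(K^0-\omega\xi)$. Multiplying the $2\times2$ matrices in (\ref{graphs}) gives
\begin{equation}
\begin{aligned}
R:\ \ &r_1=r_2=f(M)\varepsilon^-,\qquad r_3=r_4=f(M);\\
B:\ \ &r_1=-c_b\varepsilon^-/S,\quad r_2=-c_b\varepsilon^+/(S-2\omega),\quad r_3=c_b/S,\quad r_4=0;\\
V:\ \ &r_1=a_3\{\alpha_n\varepsilon^0(L^0+S)-\alpha^0[\varepsilon_n(K^0+S)+2\omega\varepsilon^0]\},\\
&r_2=a_3\alpha_T[\varepsilon^0(L^0+S)-\omega\varepsilon_n],\quad r_3=2a_3\omega\alpha_T,\\
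&r_4=\tfrac12a_3[\alpha^0(K^0+S)+\omega\alpha_n];\\
N:\ \ &r_1=\frac G{2P^2}\Big\{\varepsilon^+\alpha^+d_+-\varepsilon^-\alpha^-d_-+\frac S2\big[\varepsilon^+\alpha^-(1+\xi)-\varepsilon^-\alpha^+(1-\xi)\big]\Big\},\\
&r_2=\frac{G\alpha_T}{P^2}\Big[\varepsilon^+d_+-\frac S2\varepsilon^-(1-\xi)\Big],\quad r_3=-\frac{G\alpha_Td_+}{P^2},\\
&r_4=-\frac G{2P^2}\Big[\alpha^+d_++\frac S2\alpha^-(1+\xi)\Big].
\end{aligned}\label{ri}
\end{equation}

\paragraph{The single top interference.}
The 22 diagrams of $\epm\to b\bar tW^+H$ arise by attaching the Higgs boson, of momentum $hn_0$, to a massive line of (\ref{graphs}). Each attachment is a mass insertion. In units of $1/v$ it gives a factor $1/h$ on the $\bar t$ leg, $2xD$ on a $W$ line, and $2z/(4-z)$ on the $Z$ line.

Now $\omega=\beta/2$. The longitudinal polarization of the final $W^+$ is $\ell/\sqrt x$, with $\ell^0=\omega$, $\ell^+=-x$ and $\ell^-=1$. We evaluate $r_1$ and $r_2$ with $\ell$ and put the factor $1/x$ into the weights.

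Five diagrams form the signal. Near the pole they give $r_i=\rho/(X_1+i\Gamma_t/2)$, where $X_1=M_{W^+b}-1$ and
\begin{equation}
\rho=\frac{2c_V}h+\zeta'\Big(\frac14-\frac23s_W^2\Big).
\end{equation}
The other 17 diagrams are regular at the pole. Their interference with the signal, summed over spins and averaged over $\bs n$, is proportional to
\begin{equation}
\Sigma=3\Big\langle\tfrac12(1-\xi^2)r_1+\tfrac12(1+\xi)^2r_2+x(1-\xi^2)r_3+x(1-\xi)^2r_4\Big\rangle,\label{proj}
\end{equation}
where $\langle\,\cdot\,\rangle=\frac12\int_{-1}^1d\xi$. For constant $r_i$ this is $r_1+2r_2+2xr_3+4xr_4$. The 17 diagrams thus act on the squared amplitude as a correction $\kappa(X_1+i\Gamma_t/2)$ relative to the signal amplitude, with
\begin{equation}
\kappa=\frac{\Sigma_1+\Sigma_2+\Sigma_3}{3(1+2x)\rho}.\label{kappa}
\end{equation}
By CP invariance the antitop has the same $\kappa$. The three parts of $\Sigma$ are as follows.

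{\it Emission from the $\bar t$ or the internal $W^-$ (8 diagrams).} Here $K^0=1-\omega$, $L^2-x=Sy$ and $(L-hn_0)^2-x=2\beta$. With $\tau=1/h+x/\beta$,
\[
\alpha=D(L)\Big[\frac Qh+2xD(L-hn_0)Q\Big]
=\frac1{Sy}\Big[\tau Q+\frac{hQ^0}\beta n_0-\Big(\tau-1-\frac{3h}2\Big)\frac{Q^0}xL\Big].
\]
We insert the $Q$ and $n_0$ terms in (\ref{ri}) and use (\ref{ward}) for the $L$ term. Adding graph $B$ gives
\begin{align}
\Sigma_1=\frac{c_bA_4}h+\frac1{Sy}\Big\{&\frac{1+5x}2\Big(\tau-1-\frac{3h}2\Big)a_Y+\Big(\tau A_1+\frac h\beta A_3\Big)a_3\nonumber\\
&+3G\Big(\tau I_1-\frac{hx}\beta I_0\Big)\Big\}.
\end{align}

{\it Emission from the $W^+$ (7 diagrams).} Here $K^0=1-\omega+h$, $K^2-x=hu$, $M=1+h$ and $\alpha=(Q-Q^0L/x)/(2\beta)$. The polarization is replaced by $2(x\varepsilon-h\varepsilon^0K)/(hu)$. For $\varepsilon=K$, Eqs.~(\ref{ward}) and (\ref{ri}) give
\[
r_1=f_-+\frac{c_b}S+\frac{(1-3x)a_Y}{4\beta},\qquad r_2=f_-+\frac{c_b}u-\frac{xa_Y}{2\beta}.
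\]
Together with the term $x\varepsilon$ this yields
\begin{align}
\Sigma_2=\frac2{hu}\Big\{&x\big[3(1+2x)f_++c_bA_4\big]+\frac x{2\beta}\Big[\frac{1+5x}2a_Y+A_2a_3+3GI_2\Big]\nonumber\\
&+\frac{h[2u(1+5x)-\beta^2]}{8\beta}a_3-\frac{h\beta}2\Big[3f_-+c_b\Big(\frac1S+\frac2u\Big)+\frac{1-7x}{4\beta}a_Y\Big]\Big\}.
\end{align}

{\it Emission from the $Z$ (2 diagrams).} We use graphs $B$ and $V$ with $S\to2$, $a_3\to c_W^2\zeta'$ and $c_b\to g_{b_L}\zeta'$. There is no neutrino exchange, and $L\cdot V=(4-x)J\cdot\varepsilon$. The result is
\begin{equation}
\Sigma_3=\zeta'\Big[g_{b_L}\frac{2x^2+5x-1}{2(1+x)}-\frac{2+5x-2x^2}{2z}\Big].
\end{equation}

The constants that come from graphs $V$ and $B$ are
\begin{gather*}
A_0=13+9x-4x^2,\qquad A_1=\tfrac12[A_0+h(7-x)],\qquad A_2=\tfrac12[A_0+h(5+7x)],\\
A_3=\tfrac14[3+30x+3x^2+2h(1+5x)],\qquad A_4=\frac{2x-1}S+\frac{2x}u .
\end{gather*}
In the first two classes the neutrino virtualities are given by $2P_1^2=S\beta\xi-2-h(1+x)$ and $2P_2^2=S\beta\xi-2-h(3-x)$. Polynomial division gives the averages that come from graph $N$:
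\begin{align*}
I_0&=\Big\langle\frac{1-\xi}{P_1^2}\Big\rangle=-\frac2{S\beta}+\frac{2x(1+h)}{S^2\beta^2}\Lambda_1,\\
I_1&=\Big\langle\frac{S\beta\xi^2+2x(3+h)\xi-S+3xh}{2P_1^2}\Big\rangle=\frac{1+3x}\beta-\frac{4x(1+h)}{S\beta^2}\Lambda_1,\\
I_2&=\Big\langle\frac{S\beta\xi^2+2x(3+2h)\xi-S-3xh}{2P_2^2}\Big\rangle\\
&=\frac{2(1+3x)+3h(1+x)}{S\beta}-\frac{2(1+h)[4x+h(2+x)]}{S^2\beta^2}\Lambda_2,\\
\Lambda_1&=\ln\frac{2-x+h}{x(1+h)},\qquad\Lambda_2=\ln\frac{(2-x)(1+h)}{x+h}.
\end{align*}

\paragraph{The continuum.}
Now $t$ and $\bar t$ are at rest, and $b$ and $\bar b$ have momenta $\frac h2(1,\pm\bs n)$. We first take $e$ and $b$ left handed. The $b\bar b$ current is $\bs B=-\sqrt2h\bs e_+$ and the $t\bar t$ vector current is $\bs T=-2\chi^\dagger\bs\sigma\phi$.

The axial $t\bar t$ current is proportional to $n_0$, so it cancels between the two orderings on a massless line. The diagram with $H^*\to t\bar t$ vanishes because $\bar u_tv_t=0$. In each remaining neutral diagram one fermion line carries two vertices. Summing their two orderings gives
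\begin{align*}
t\text{ line}:\ \ &k_t\,\chi^\dagger[\bs\sigma\cdot\bs B,\bs\sigma\cdot\bs J]\phi=\sqrt2hk_t(T_nJ_--T_-J_n),\\
b\text{ line}:\ \ &\frac{hk_b}{2S}\langle\dn|\bar T\,{\rm diag}(2,S)\bar J-\bar J\,{\rm diag}(S,2)\bar T|\up\rangle=\sqrt2hk_b\Big(\frac2ST_-J_n-T_nJ_-\Big),\\
e\text{ line}:\ \ &k_e\Big[\sqrt2(S\xi-2)T_nJ_--\frac{h-2+S\xi}{\sqrt2}T_-J_n+S\sin\theta\,T_+J_-\Big].
\end{align*}
The last line follows from (\ref{trace}), where both propagators have $P^2=-2h$. The couplings are
\[
k_t=\frac{2c_VC^A_{bt}(h^2)}h+\frac{2c_AC^V_{bt}(h^2)}S,\quad
k_b=\epsilon_bC_{eb}(S^2)C^V_{bt}(4),\quad k_e=\epsilon_eC_{eb}(h^2)C^V_{et}(4),
\]
where $C^{V,A}_{ft}=(C_{ft_L}\pm C_{ft_R})/2$ and $\epsilon_b=\pm1$ for $b_{L,R}$. Charge conjugation of a massless line reverses its direction and gives one minus sign per vertex. The formulas therefore hold for all chiralities, with $\xi$ multiplied by $\epsilon_b$.

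These are the colour singlet amplitudes. For the octet, which comes from gluon exchange, we put $C^V_{bt}(q^2)=g_s^2/q^2$ and $C^A_{bt}=k_e=0$.

Charged current diagrams occur only for $b_L$. They are given by (\ref{graphs}) with $\omega=h/2$, $K^0=L^0=S/2$ and $\varepsilon=D(K)\,\bar u_t\gamma P_Lv_b$. To these we add the mirror images of $R$ and $B$, in which the neutral boson is attached to the $t\bar b$ line:
\[
\sqrt h\,\chi^\dagger\Big[-f_+\bar J\bar\alpha|\up\rangle+c_b\bar\alpha\Big(\frac{J_n}S|\up\rangle+\frac{J_-}{\sqrt2}|\dn\rangle\Big)\Big].
\]
Write the sum for $\chi\phi=\,\up\dn$, $\up\up$, $\dn\up$ as $-hJ_nR_1$, $\sqrt2hJ_-R_2$, $-\sqrt2h\sin\theta\,J_-R_3$. By CP invariance the $\dn\dn$ amplitude is minus the $\up\up$ one. Only graph $N$ contributes to $R_3$. From (\ref{ward})--(\ref{ri}),
\begin{align*}
R_3&=\frac{2GS}{y^2(2+2h+h^2-Sh\xi)},\qquad\qquad \varsigma\equiv2-\frac{1+h}x,\\
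R_1&=\frac{2\varsigma}y\Big(f_+-\frac{c_b}S\Big)+\frac1{y^2}\Big[2Sa_3+2a_Y+\frac{(4+3h)a_3-ha_Y}{2x}\Big]+(1-\xi)R_3,\\
R_2&=\frac1y\Big[\varsigma f_++c_b\Big(\frac1{2x}-1\Big)\Big]+\frac1{y^2}\Big[(1+h)\Big(2+\frac1x\Big)a_3+a_Y\Big]+(1-\xi)R_3 .
\end{align*}
These diagrams carry the factor $-g^2/2$, the sign being that of Fermi statistics. Their colour flow has weight $w=1/3$ in the singlet and $w=2$ in the octet. For $b_R$ we set $w=0$.

The total amplitudes for the three spin states are $-4hJ_nN_1$, $-2\sqrt2hJ_-N_2$ and $-2\sqrt2h\sin\theta\,J_-N_3$, with
\begin{align*}
N_1&=-k_t+\frac{2k_b}S-k_e\frac{h-2+S\xi}{2h}-\frac{wg^2}8R_1,\\
N_2&=k_t-k_b+k_e\frac{S\xi-2}h+\frac{wg^2}4R_2,\qquad N_3=k_e\frac Sh-\frac{wg^2}4R_3 .
\end{align*}
The $b\bar b$ phase space is $h\,dM_{b\bar b}/(8\pi^2)$. The squared $t\bar tH$ amplitude, summed over spins and colours, is $24\rho^2/v^2$. The continuum per unit $M_{b\bar b}$, relative to $t\bar tH$, is therefore
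\begin{equation}
k_c=\frac{n_cv^2h^3}{96\pi^2\rho^2}\sum_{\epsilon_b}\Big\langle4(1-\xi^2)N_1^2+2(1+\xi)^2N_2^2+(1-\xi^2)(1+\xi)^2N_3^2\Big\rangle,\label{kc}
\end{equation}
where $c=1,8$ labels the colour channel, $n_1=9$ and $n_8=2$.

\paragraph{Coulomb exchange.}
Let $X=X_1+X_2$ be the sum of the two top mass shifts and $\epsilon$ the kinetic energy of the relative $t\bar t$ motion. Put $E'=X+\epsilon$, which is the $t\bar t$ invariant mass minus $2m_t$.

We use the standard threshold factorization \cite{FK,HR,BJR}. The terms $(\alpha_s/\sqrt\delta)^n$ arise only from Coulomb exchange between two resonant top quarks. Each of them multiplies the double resonant amplitude and leaves the single resonant one unchanged. Their sum is the factor (\cite{FKMS}, Eq.~(2))
\begin{equation}
F_c=1+4\lambda\varrho^2\int_0^1\frac{r^{-\lambda}\,dr}{\varrho^2(1+r)^2+\epsilon(1-r)^2},\qquad
\varrho=\sqrt{-E'-i\Gamma_t},\qquad\lambda=\frac{C_c\alpha_s}{2\varrho},\label{F}
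\end{equation}
continued analytically for ${\rm Re}\,\lambda\ge1$. Here $C_1=4/3$ and $C_8=-1/6$. Other QCD corrections are of relative order $\alpha_s$, up to logarithms.

The signal and the continuum thus acquire the factor $|F_c|^2$. Relative to the squared tree level signal, the interference becomes
\begin{equation}
2\kappa\,{\rm Re}\big[(X-i\Gamma_t)F_1\big].\label{intf}
\end{equation}

\paragraph{Tests.}
We have made three analytic checks of the interference term.

First, without the Higgs boson ($h=0$, $S=2$), graphs $B$, $V$ and $N$ give
\[
\Sigma_0=c_b\frac{2x^2+5x-1}{2(1+x)}+\frac{(1+5x)a_Y+A_0a_3+6GI_1}{4\beta}.
\]
Add the nonpole part of graph $R$ and half the logarithmic mass derivative of $\Gamma_t$. The combination
\[
-\Gamma_t\Big[\frac{\Sigma_0}{3(1+2x)}+\frac{c_A}2+\frac{3(1+x+2x^2)}{2\beta(1+2x)}c_V\Big]
\]
then equals $C_V^{\rm bW,abs}-\epsilon_eC_A^{\rm bW,abs}$ in Eq.~(14) of Hoang and Rei\ss er \cite{HR}, for both chiralities.

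Second, let $x,z\to0$ at fixed $a_3$ and $a_Y$. Then, for every $h$,
\begin{align*}
\Sigma_1+\Sigma_2+\Sigma_3+3\Big(\frac{c_L}h+f_-\Big)\to{}&c_b\Big(\frac1h+\frac h{1+h}\Big)\Big(\frac1S+\frac2{1+h}\Big)+\frac{3hf_-}{1+h}\\
&+\frac{(a_3+a_Y)(1+h^2+h^3)}{2hS(1+h)} .
\end{align*}
The right side is the sum of the nonsignal diagrams with the $W$ replaced by a Goldstone boson. The term added on the left is the difference between the signal diagrams of the two descriptions.

Third, the poles of $\Sigma_1$ and $\Sigma_2$ at $\beta=0$ cancel. This must happen, since their residue describes a $W$ pair at rest with total spin 2, which cannot interfere with the signal.

\section{Results}

Define the mass distribution inside the top windows,
\[
{\cal L}(X)=\int_{|X_i|<\Delta_t}dX_1dX_2\,\delta(X-X_1-X_2)\prod_{i=1,2}\frac{\Gamma_t/2\pi}{X_i^2+\Gamma_t^2/4},
\]
and the nonrelativistic three body integral
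\[
[O]_E=\frac8\pi\int_{X<E}dX\,{\cal L}(X)\int_0^{E-X}d\epsilon\,\sqrt{\epsilon(E-X-\epsilon)}\;O .
\]
For stable top quarks, $[1]_E=E^2$. The cross section of $\epm\to t\bar tH$ with fully polarized beams is then ${\cal N}E^2$, where ${\cal N}=3\rho^2\sqrt h/(8\pi^2v^2S^{3/2})$.

Collecting the two ${\cal O}(\delta)$ terms of Section 2, we find $\sigma_{\rm sig}={\cal N}B_H[\,|F_1|^2]_E$ at leading power, and
\begin{equation}
\boxed{\ \sigma_{\rm all}-\sigma_{\rm sig}={\cal N}\Big\{2\kappa B_H\big[{\rm Re}\,(X-i\Gamma_t)F_1\big]_E+\sum_{c=1,8}k_c\int_{-\Delta_H}^{\Delta_H}d\mu\,\big[\,|F_c|^2\big]_{E-\mu}\Big\}.\ }\label{main}
\end{equation}
With $F_c=1$ this is the tree level background from all diagrams, up to terms smaller by one power of $\delta$. With (\ref{F}) it includes all orders in $\alpha_s/\sqrt\delta$.

Table~1 lists the values of (\ref{kappa}) and (\ref{kc}). We take the inputs of \cite{KS}, $m_W=80.419$~GeV, $m_Z=91.1882$~GeV, $G_F=1.16639\times10^{-5}$~GeV$^{-2}$ and $\alpha_s=0.1176$, with $g=2m_W/v$ and $c_W=m_W/m_Z$. Unpolarized values are averages with weight $\rho^2$.

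\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc}
\hline\hline
&\multicolumn{3}{c|}{$m_t=174.3$, $m_H=130$ GeV}&\multicolumn{3}{c}{$m_t=172.5$, $m_H=125$ GeV}\\
electron&$\kappa$&$100k_1$&$100k_8$&$\kappa$&$100k_1$&$100k_8$\\\hline
left&0.24&1.6&0.52&0.25&1.8&0.51\\
right&0.093&0.62&0.91&0.10&0.74&0.88\\
unpolarized&0.20&1.3&0.63&0.21&1.5&0.61\\\hline
\end{tabular}
\caption{The coefficients of the background (\ref{main}).}
\end{table}

\paragraph{The Higgs mass cut at tree level.}
The first term of (\ref{main}) does not depend on $\Delta_H$. For $F_1=1$ it is proportional to $\kappa\int dX\,{\cal L}(X)\,X\max(E-X,0)^2$. Since ${\cal L}$ is even and the last factor decreases with $X$, the integral is negative for any $\Gamma_t$. As $\kappa>0$, a sufficiently narrow Higgs window gives $\sigma_{\rm all}<\sigma_{\rm sig}$.

For $\Gamma_t\to0$ at fixed $E$ and $\Delta_t$, the product $X{\cal L}(X)$ becomes the principal value of $\Gamma_t/(\pi X)$ on $|X|<\Delta_t$. Restoring $m_t$ and taking $\Delta_H\le E$, we obtain
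\begin{equation}
\frac{\sigma_{\rm all}-\sigma_{\rm sig}}{\sigma_{\rm sig}}=-\frac{2\kappa\Gamma_t}{\pi m_t}\,\psi\Big(\frac{\Delta_t}E\Big)+\frac{2(k_1+k_8)\Delta_H}{B_Hm_t}\Big(1+\frac{\Delta_H^2}{3E^2}\Big),\label{tree}
\end{equation}
where
\[
\psi(d)=\begin{cases}4d,&d\le1,\\ \ln d+\frac32+2d+\frac12d^2,&d\ge1.\end{cases}
\]
The background is therefore smallest in magnitude at a finite cut, where it changes sign. For $\Delta_t\le E$ the zero lies at
\[
\Delta_H\Big(1+\frac{\Delta_H^2}{3E^2}\Big)=\frac{4\kappa B_H\Gamma_t}{\pi(k_1+k_8)}\,\frac{\Delta_t}E\simeq14~{\rm GeV}\times\frac{\Delta_t}E .
\]
The number refers to unpolarized beams and the parameters of \cite{KS}, for which $\Gamma_t=1.53$~GeV and $B_H=0.73$.

\paragraph{Narrow cuts with Coulomb exchange.}
At tree level the remainder disappears linearly as the top windows shrink. Coulomb exchange changes this. Consider the first term of (\ref{main}) at fixed Higgs boson energy, that is at fixed $E'$, with $\Gamma_t\ll\Delta_t\ll E'$. Then $\lambda=i\eta$ with $\eta=\frac23\alpha_s\sqrt{m_t/E'}$.

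The denominator in (\ref{F}) equals $4\varrho^2[r+r_0(1-r)^2]$, where $r_0\simeq(X+i\Gamma_t)/(4E')$ is small. Since
\[
\int_0^1\frac{r^{-\lambda}dr}{r+r_0}=\frac{\pi r_0^{-\lambda}}{\sin\pi\lambda}-\frac1\lambda+{\cal O}(r_0),
\]
the Coulomb factor becomes
\[
F_1\simeq\frac{\pi\eta}{\sinh\pi\eta}\Big(\frac{X+i\Gamma_t}{4E'}\Big)^{-i\eta}.
\]
Inside the window ${\cal L}\simeq\Gamma_t/[\pi(X^2+\Gamma_t^2)]$. Using $\arg(X+i\Gamma_t)$ as the integration variable, the signal gives the Sommerfeld factor,
\[
\int dX\,{\cal L}\,|F_1|^2=\frac{2\pi\eta}{1-e^{-2\pi\eta}} .
\]
For the interference (\ref{intf}) we need
\[
\int dX\,{\cal L}\,{\rm Re}\big[(X-i\Gamma_t)F_1\big]=\frac{\Gamma_t}\pi\,{\rm Re}\int_{-\Delta_t}^{\Delta_t}\frac{F_1\,dX}{X+i\Gamma_t}
=\frac{2\Gamma_t}{1+e^{-\pi\eta}}\sin\Big(\eta\ln\frac{4E'}{\Delta_t}\Big).
\]
The ratio of the two is
\begin{equation}
\boxed{\ \lim_{\Delta_H\to0}\frac{d\sigma_{\rm all}-d\sigma_{\rm sig}}{d\sigma_{\rm sig}}=\frac{2\kappa\Gamma_t}{m_t}\,\frac{1-e^{-\pi\eta}}{\pi\eta}\,\sin\Big(\eta\ln\frac{4E'}{\Delta_t}\Big).\ }\label{floor}
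\end{equation}
The omitted terms carry a further factor $\Delta_t/E'$ or $\Gamma_t/\Delta_t$, up to logarithms.

Equation (\ref{floor}) contains no power of either mass cut. The reason is that the resonant amplitude accumulates a Coulomb phase before the top quarks decay, while the single resonant amplitude does not. That instability makes Coulomb phases observable was pointed out in \cite{MY}. The remainder is positive for $\eta\ln(4E'/\Delta_t)<\pi$, opposite to the tree level sign. Its magnitude is at most $2\kappa\Gamma_t/m_t$, about $0.35\%$ for unpolarized beams.

\paragraph{Relation to the results at 500 GeV.}
For the parameters of \cite{KS}, $E=21.4$~GeV and $\Delta_t=30$~GeV. Equation (\ref{tree}) then gives a remainder of $-0.6\%$ and a slope of $0.03\%$ per GeV of $\Delta_H$. These are only leading power estimates, since $\delta$ is not very small there. In particular, gluon emission from the vector current of the top quark first enters at the next power and may be comparable to the $k_8$ term.

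The semileptonic backgrounds in Table~2 of \cite{KS} are $47\%$, $12\%$ and $2.5\%$ for $\Delta_H=20$, 5 and 1~GeV. Our formula does not describe them. With the wide windows and the $10^\circ$ jet separation used there, wrongly paired top quarks can be on shell, which our limit excludes. The much smaller slope of (\ref{tree}) suggests that wrong pairings make up most of that background, but we have not proved this.

A linear extrapolation of the two narrowest cuts of \cite{KS} to $\Delta_H=0$ gives $(0.0\pm0.6)\%$ in the semileptonic channel and $(1.7\pm0.6)\%$ in the hadronic one. For the same reason these values do not test the predicted remainder.

\section{Conclusions}

We have derived the off resonance background to $\epm\to t\bar tH$ at leading power near threshold from all tree diagrams, and have summed its Coulomb corrections to all orders. It consists of a single top interference and of singlet and octet continua, with explicit coefficients for any beam helicities.

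This sharpens the conclusion of \cite{KS}. Narrowing the Higgs window removes the continua but not the interference, and at tree level the two cancel at a finite window. With Coulomb exchange the interference also survives narrow top windows, where it is given by (\ref{floor}) and stays below half a per cent of the signal.

The results are asymptotic in the distance from threshold. They do not cover wrong jet pairings at finite $E$, QCD corrections without Coulomb enhancement, initial state radiation, or the energies of 800~GeV and above studied in \cite{KS}.

\end{document}
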